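\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\hf}{\tfrac12}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{note}{Note}
\numberwithin{equation}{section}

\title{Hawking--Page Transitions for Coset Vertex Operator Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the free energy at large central charge $c$ of a class of free fermion cosets with $c\sim N^2$. The class contains the Grassmannian Kazama--Suzuki models for an open cone of parameters. We prove that the free energy is that of gravity on $AdS_3$ at every temperature, and that the sparseness condition of Hartman, Keller and Stoica holds with an exponent strictly below $2\pi$. In contrast to symmetric orbifolds, Cardy's formula remains valid on an interval below $\Delta=c/6$. The proof reduces the partition function to a variational problem for measures on a torus, whose global maximizers we determine. We also show that the result fails for seven or more adjoint fermions.
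\end{abstract}

\maketitle

\section{Introduction}

Gem\"unden and Keller \cite{GK} used non-Abelian orbifolds to construct vertex operator algebras (VOAs) with few vectors of low weight. One of their motives was the existence problem for extremal VOAs. The other was holography, which asks for theories whose light spectrum stays small as the central charge $c$ tends to infinity. The very lowest weights have since been studied further in \cite{KRR,JT}. In this article we take up the holographic problem, which concerns all states with dimension up to order $c$.

Consider a family of unitary theories with modular invariant partition function $Z(\tau)$, and let $n(\Delta)$ be the number of states of dimension $h+\bar h\le\Delta$. Hartman, Keller and Stoica \cite{HKS} call the family \emph{sparse} if $n(\Delta)\lesssim e^{2\pi\Delta}$ for $\Delta\lesssim c/12$. They show that a sparse family has the free energy of three dimensional gravity,
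\begin{equation}\label{HP}
\lim \frac1c\log Z\Big(\frac{i\beta}{2\pi}\Big)=\frac1{12}\max\Big(\beta,\frac{4\pi^2}{\beta}\Big),
\end{equation}
with a Hawking--Page transition at $\beta=2\pi$. For $x>1/6$ it then obeys Cardy's formula
\begin{equation}\label{Cardy}
\lim\frac1c\log n(xc)=\frac\pi3\sqrt{12x-1},
\end{equation}
which is the entropy of the BTZ black hole.

Solvable examples are scarce. The published ones that we know of are permutation orbifolds \cite{Kel,HR,BKM}. The symmetric orbifold is only marginally sparse: it has $\log n(\Delta)\approx2\pi\Delta$ up to $\Delta=c/6$, so that (\ref{Cardy}) fails for every $x<1/6$ \cite{HKS}. Cosets are the other natural source of examples, but the $W_N$ minimal models have no Hawking--Page transition \cite{Ban}. Cosets with $c\sim N^2$ were proposed as duals of string theories in \cite{GHKSS,IKS}, where their spectra at small $N$ and their chiral primaries were studied. Here we determine the thermodynamics of such cosets.

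Our theories are labeled by a symmetric $r\times r$ matrix $A$ of non-negative integers, whose graph is connected, and by ranks $N_1,\dots,N_r$. We take $A_{ab}$ complex bifundamental fermions for each pair $a<b$ and $A_{aa}$ real adjoint fermions for each $a$, and form the coset by $\prod_aU(N_a)$. Write $N^2=\sum_aN_a^2$.

\begin{defn}
The matrix $A$ is \emph{admissible} if its largest eigenvalue $\rho$ satisfies $1<\rho\le3$ and all its other eigenvalues lie in $[-1,1]$. We denote by $\nu^*$ the positive unit eigenvector for $\rho$.
\end{defn}

\begin{thm}\label{main}
Let $A$ be admissible. There are a neighborhood $\mathcal U$ of $\nu^*$ in the unit sphere and constants $\gamma<2\pi$ and $\frac1{12}<x_0<\frac16$ with the following property. Along any sequence of ranks with $N\to\infty$ and $(N_a/N)_a\to\nu\in\mathcal U$, the central charge is of order $N^2$, and:
\begin{enumerate}
\item The free energy is given by (\ref{HP}) for all $\beta>0$.
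\item $\limsup c^{-1}\log n(xc)\le\gamma x$ for $0\le x\le x_0$.
\item Cardy's formula (\ref{Cardy}) holds for all $x>x_0$.
\item If $\nu=\nu^*$, then for every $\tau$ in the upper half plane
\[
\lim\frac1c\log Z(\tau)=\frac\pi6\max_{g\in SL(2,\Z)}\operatorname{Im}(g\tau).
\]
\end{enumerate}
\end{thm}

Part (3) says that BTZ black holes account for the entropy at energies where they do not dominate the canonical ensemble. Part (4) is the phase diagram of three dimensional gravity described in \cite{MW}. The adjacency matrix of a triangle is admissible, and it gives the Kazama--Suzuki models \cite{KS}
\begin{equation}\label{KSmodel}
\frac{SU(m+n)_k\times SO(2mn)_1}{SU(m)_{k+n}\times SU(n)_{k+m}\times U(1)},\qquad c=\frac{3kmn}{k+m+n}.
\end{equation}
The theorem therefore applies to them for all limiting ratios $k:m:n$ near $1:1:1$.

Some restriction on $A$ is necessary:

\begin{thm}\label{fail}
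For $A=(n_f)$ with $n_f\ge7$, formula (\ref{HP}) is false at $\beta=2\pi$.
\end{thm}

Let us be clear about the scope of these results. Our theories are diagonal modular invariants, and their VOAs are not holomorphic, so we say nothing about extremal VOAs. All estimates are to leading order in $c$. The data $\mathcal U,\gamma,x_0$ come from a compactness argument and are not explicit. The cases $n_f=4,5,6$ remain open.

The proof has three steps. First we write $Z$ as an integral over flat connections on the torus. This formula goes back to \cite{GaK}. At large $N$ the eigenvalues of the two holonomies become measures on a torus, as in \cite{Aha}, and the free energy is the maximum of an indefinite quadratic form in these measures. The vacuum and the black hole correspond to strips winding around the two cycles.

The second step is the main one: we prove that no other measure does better than a strip. We bound the attractive and the repulsive part of the form in terms of a single antiperiodic function, and then restrict this function to the diagonal lines of the torus. Both strips look the same along a diagonal, so one inequality in one variable is sharp for both.

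In the third step we show that each strip remains a local maximum slightly beyond the transition. This gives the strict inequalities in theorem~\ref{main}.

Sections~\ref{s:coset}, \ref{s:strips} and \ref{s:stable} carry out these steps in order. In section~\ref{s:count} we deduce theorem~\ref{main}. Section~\ref{s:ex} lists examples and proves theorem~\ref{fail}. The inequality in one variable is proved in appendix~\ref{app}.

\section{Cosets and their free energy}\label{s:coset}

\subsection{Branching functions}
Let $H=\prod_aSU(N_a)\times U(1)^{r-1}$, where an element $z$ of the $a$-th circle acts on $\C^{N_a}$ as the scalar $z^2$. Consider the real representation
\[
R=\bigoplus_{a<b}\big(\C^{N_a}\otimes\overline{\C^{N_b}}\big)_\R^{\oplus A_{ab}}\oplus\bigoplus_a\mathfrak{su}(N_a)^{\oplus A_{aa}},\qquad d=\dim R.
\]
The even part of the free fermion algebra on $R$ is the VOA $F=L_1(\mathfrak{so}_d)$. It contains
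\[
V_H=\bigotimes_aL_{k_a}(\mathfrak{sl}_{N_a})\otimes V_L,\qquad k_a=\sum_bA_{ab}N_b,
\]
where $L$ is the even lattice of cocharacters of $U(1)^{r-1}$. The coset VOA is the commutant of $V_H$ in $F$ \cite{GKO}. It is unitary, with central charge
\[
c=\frac d2-\sum_a\frac{k_a(N_a^2-1)}{k_a+N_a}-(r-1).
\]
We always let $N\to\infty$ with $N_a/N\to\nu_a>0$. Then $c/12N^2$ tends to a continuous function $e(\nu)$, and
\begin{equation}\label{erho}
e(\nu^*)=e_\rho:=\frac{\rho(\rho-1)}{24(\rho+1)}.
\end{equation}

Decompose the irreducible $F$-modules under $V_H$ as $F^\Lambda=\bigoplus_\lambda V_H^\lambda\otimes M_{\Lambda\lambda}$. The partition function of the coset theory is
\begin{equation}\label{Zdef}
Z(\tau)=\sum_{\Lambda,\lambda}|b_{\Lambda\lambda}(\tau)|^2,\qquad b_{\Lambda\lambda}=\operatorname{tr}_{M_{\Lambda\lambda}}q^{L_0-c/24},\qquad q=e^{2\pi i\tau},
\end{equation}
and $n(\Delta)$ counts states in $\bigoplus M_{\Lambda\lambda}\otimes\overline{M}_{\Lambda\lambda}$. The characters of $F$ and of $V_H$ transform in unitary representations of $SL(2,\Z)$ \cite{KP}, so $Z$ is modular invariant. By unitarity all weights are non-negative, and hence
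\begin{equation}\label{mono}
Z(it)\,e^{-\pi ct/6}\ \text{ is non-increasing in $t$ and at least }1.
\end{equation}

\begin{note}
The sum (\ref{Zdef}) repeats sectors, including the vacuum. It is customary to divide by the order of the field identification group and to resolve fixed points; see \cite{IKS} for $A=(2)$. That order is polynomial in $N$, which is invisible at our accuracy. We work with (\ref{Zdef}) throughout.
\end{note}

Let $\T=(\R/\Z)^2$. We label spin structures by the points $w\in\T$ with $2w=0$, and set $\vartheta_w=\theta_3,\theta_4,\theta_2,\theta_1$ for $w=(\hf,\hf),(\hf,0),(0,\hf),(0,0)$ respectively. On the complexified Cartan subalgebra $\mathfrak t_\C$ of $H$, the fermion characters are, up to a phase,
\[
X_w(u)=\Big(\frac{\vartheta_w(0)}{\eta}\Big)^{d_0/2}\prod_{\pm\omega}\frac{\vartheta_w(\omega(u))}{\eta}=\sum_\lambda b^w_\lambda\,\chi_\lambda(u).
\]
Here $\pm\omega$ runs over the pairs of non-zero weights of $R$, the zero weight has multiplicity $d_0$, and $\chi_\lambda$ is the character of $V_H^\lambda$. The first two spin structures give the sum and the difference of the vacuum and vector characters of $F$ (the Neveu--Schwarz sector). The last two come from the spinors (the Ramond sector). With $Z^w=\sum_\lambda|b_\lambda^w|^2$ we have $Z=\hf\sum_wZ^w$.

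\subsection{The variational problem}
Write $\tau=\tau_1+i\tau_2$ and
\[
G(x,y)=\sum_{(m,n)\neq0}\frac{e^{2\pi i(mx+ny)}}{4\pi^2|m-n\tau|^2}.
\]
This is the Green function on $\T$ of the Dirichlet form $D(f)=\int_\T|f_x-\tau f_y|^2$. Kronecker's second limit formula states that
\begin{equation}\label{Kron}
\log\big|\vartheta_w(\tau x+y)/\eta\big|-\pi\tau_2x^2=-2\pi\tau_2\,G\big((x,y)+w\big).
\end{equation}
For measures on $\T$ put $\langle\mu,\mu'\rangle=\iint G(p-p')\,d\mu(p)\,d\mu'(p')$. Let $\mu^w$ be the translate of $\mu$ by $w$, and let $\hat\mu(m,n)$ be its Fourier coefficients. For a tuple $\mu=(\mu_1,\dots,\mu_r)$ of probability measures define
\begin{equation}\label{Edef}
E(\mu)=E_{\tau,w,\nu}(\mu)=-\sum_a\nu_a^2\langle\mu_a,\mu_a\rangle-\sum_{a,b}A_{ab}\nu_a\nu_b\langle\mu_a,\mu_b^w\rangle .
\end{equation}
Since $G$ is lower semicontinuous and bounded below, $E$ takes values in $[-\infty,\infty)$ and is upper semicontinuous jointly in $(\mu,\nu,\tau)$, for the weak topology on measures.

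We need to keep track of which sectors $\lambda$ contribute to which measures. Let $Q\subset\mathfrak t$ be the cocharacter lattice of $H$, let $W$ be its Weyl group, and put
$K(x,x)=\sum_{\alpha>0}\alpha(x)^2+\sum_{\pm\omega}\omega(x)^2$.
On the Cartan subalgebra of $\mathfrak{su}(N_a)$ this is $N_a+k_a$ times the standard form. The Weyl--Kac formula reads
\begin{equation}\label{WK}
\Pi(u)\chi_\lambda(u)=\sum_{\sigma\in W}\operatorname{sgn}(\sigma)\sum_{\xi\in\sigma\xi_\lambda+Q}q^{K(\xi,\xi)/2}e^{2\pi iK(\xi,u)},\qquad
\Pi=\eta^{\operatorname{rk}H}\prod_{\alpha>0}\frac{i\theta_1(\alpha(u))}{\eta}.
\end{equation}
Here $K(\xi_\lambda,\cdot)$ is the highest weight shifted by the Weyl vector, and the cosets $\sigma\xi_\lambda+Q$ are pairwise distinct as $\sigma$ and $\lambda$ vary. An element $x\in\mathfrak t$ acts on $\C^{N_a}$ with eigenvalues $x^a_j$. We define an order parameter by
\[
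o(x)=\frac1{N_1}\Big|\sum_je^{2\pi ix^1_j}\Big|,\qquad o(\lambda)=o(\xi_\lambda).
\]
The function $o(x)$ is even and invariant under $W$ and $Q$.

\begin{prop}\label{var}
Let $I\subset[0,1]$ be a closed interval. Then
\begin{equation}\label{upper}
\limsup\frac1{N^2}\log\sum_{o(\lambda)\in I}|b^w_\lambda|^2\le2\pi\tau_2\max\big\{E(\mu):|\hat\mu_1(1,0)|\in I\big\}.
\end{equation}
If $w\ne0$, then for every $\mu$
\begin{equation}\label{lower}
\liminf N^{-2}\log Z^w\ge2\pi\tau_2E(\mu).
\end{equation}
\end{prop}

\begin{proof}
Put $u=\tau x+y$ with $x,y\in\mathfrak t$. By (\ref{WK}) and Parseval's identity,
\begin{equation}\label{Pars}
\int_{\mathfrak t/Q}|X_w(u)\Pi(u)|^2e^{-2\pi\tau_2K(x,x)}\,dy=\sum_\lambda|b^w_\lambda|^2\sum_{\sigma\in W}\sum_{\xi\in\sigma\xi_\lambda+Q}e^{-2\pi\tau_2K(x+\xi,x+\xi)} .
\end{equation}
If $w=0$ and $d_0>0$, then $X_w=0$ and there is nothing to prove. Otherwise (\ref{Kron}) shows that the integrand on the left is $e^{O(N)}e^{-2\pi\tau_2\mathcal H}$, where $p^a_j=(x^a_j,y^a_j)\in\T$ and
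\[
\mathcal H=\sum_a\sum_{i\ne j}G(p^a_i-p^a_j)+\sum_{(a,i)\ne(b,j)}A_{ab}\,G(p^a_i-p^b_j+w).
\]
Now integrate (\ref{Pars}) over $x\in\mathfrak t/Q$. Every $\lambda$ receives the same Gaussian weight $|W|(2\tau_2)^{-\operatorname{rk}H/2}(\det K|_Q)^{-1/2}$, which is $e^{O(N\log N)}$. Up to a common translation, which does not affect $\mathcal H$, the points $p^a_j$ are independent and uniform. Thus
\begin{equation}\label{gas}
Z^w=e^{O(N\log N)}\int e^{-2\pi\tau_2\mathcal H}\prod dp^a_j .
\end{equation}
If the $\mu_a$ have smooth positive densities, Jensen's inequality for the measure $\bigotimes\mu_a^{\otimes N_a}$ gives (\ref{lower}). Any $\mu$ with finite energy can be approximated in energy by smoothing, so (\ref{lower}) holds in general.

For (\ref{upper}), note that in each Gaussian in (\ref{Pars}) the $\mathfrak{su}(N_1)$ component of $x+\xi$ has expected square norm $O(1)$. So at least half of the mass of the Gaussian lies where $|o(x)-o(\lambda)|\le CN^{-1/2}$. The sum in (\ref{upper}) is therefore at most $e^{O(N\log N)}\sup e^{-2\pi\tau_2\mathcal H}$, the supremum being over configurations with $o(x)$ within $CN^{-1/2}$ of $I$.

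Let $h_s$ be the heat kernel of $D$. From $\partial_s(G*h_s)=1-h_s$ we get $G*h_s\le G+s$. Moreover $G*h_{1/N}=O(\log N)$ uniformly. Let $\mu_a$ be the empirical measure of the $p^a_j$ convolved with $h_{1/2N}$. These two bounds give
\[
-\mathcal H\le N^2E_{\tau,w,(N_a/N)}(\mu)+O(N\log N),
\]
while $|\hat\mu_1(1,0)|=o(x)+O(1/N)$. Compactness and upper semicontinuity now give (\ref{upper}).
\end{proof}

\section{Strips are the global maximizers}\label{s:strips}

From here until the end of section~\ref{s:count}, $A$ is admissible. An \emph{$x$-strip} is the uniform probability measure on a set $\{|x-a|\le\frac1{2(\rho+1)}\}\subset\T$. We use the same name for the tuple in which every $\mu_a$ is this measure, and define $y$-strips in the same way.

\begin{thm}\label{strips}
Let $\nu=\nu^*$, $|\tau|\ge1$ and $|\tau_1|\le\hf$. Then $E(\mu)\le e_\rho$ for all $w$ and $\mu$. For $w=(\hf,\hf)$ and $w=(\hf,0)$, equality holds for the $x$-strips. At $\tau=i$ the only maximizers are the $x$-strips and $y$-strips if $w=(\hf,\hf)$, and the $x$-strips if $w=(\hf,0)$.
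\end{thm}

\subsection{An inequality on the circle}
Put $\kappa=\frac{\rho-1}{\rho+1}$ and
\[
S(\phi)=\begin{cases}\hf(1+\phi^2),&|\phi|\le1,\\ |\phi|,&|\phi|\ge1,\end{cases}
\qquad a(\phi)=\frac{\kappa}{16}\big(1-\kappa S'(\phi)^2\big)>0 .
\]
Note that $S(\phi)\ge|\phi|$. Let $\phi_0$ be the even function on $\R/\Z$ with $\phi_0(x+\hf)=-\phi_0(x)$ and
\begin{equation}\label{phi0}
\phi_0(x)=\begin{cases}\dfrac{1+\kappa}{2\kappa}-\dfrac{8x^2}{\kappa(1-\kappa)},&0\le x\le\dfrac{1-\kappa}4,\\[2ex] \dfrac{1-4x}{\kappa},&\dfrac{1-\kappa}4\le x\le\dfrac14 .\end{cases}
\end{equation}
It is $C^1$ and strictly decreasing on $[0,\hf]$. The next lemma is proved in appendix~\ref{app}.

\begin{lem}\label{oneD}
Let $1<\rho\le3$, and let $\phi\in H^1(\R/\Z)$ satisfy $\phi(x+\hf)=-\phi(x)$. Then
\[
J(\phi):=\int_0^1\big(2S(\phi)-a(\phi)\phi'^2\big)\,dx\le J_0:=\frac{2\rho}{3(\rho-1)} .
\]
Equality holds exactly for the translates of $\phi_0$ and, if $\rho=3$, for $\phi=0$.
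\end{lem}

\subsection{Proof of theorem~\ref{strips}}

\emph{Reduction to one measure.} We may assume $E(\mu)>-\infty$, so that all $\mu_a$ lie in $H^{-1}(\T)$. A non-zero Fourier mode contributes a positive multiple of $-v^*(1\pm A)v$ to $E$. Here $v_a=\nu^*_a\hat\mu_a$, and the sign is the value of the mode at $w$. For $w=0$ this gives $E\le0$, so let $w\neq0$. By admissibility $1\pm A\ge0$ on the orthogonal complement of $\nu^*$. Dropping these components we find
\begin{equation}\label{onemeasure}
E(\mu)\le(\rho-1)\langle m_-,m_-\rangle-(\rho+1)\langle m_+,m_+\rangle,
\end{equation}
where $m=\sum_a(\nu_a^*)^2\mu_a$ is a probability measure and $m_\pm=\hf(m\pm m^w)$.

\emph{Reduction to one function.} Let $(\cdot,\cdot)$ be the pairing of $H^{-1}$ with $H^1$. The function $\psi=(\rho-1)G*m_-$ is odd under translation by $w$, and
\[
(\rho-1)\langle m_-,m_-\rangle=2(m,\psi)-\frac{D(\psi)}{\rho-1}.
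\]
For any $w$-periodic $\sigma\in H^1$, completing the square gives
\begin{equation}\label{square}
(\rho+1)\langle m_+,m_+\rangle\ge2(m,\sigma)-2\int_\T\sigma-\frac{D(\sigma)}{\rho+1},
\end{equation}
with equality if and only if $\sigma-(\rho+1)G*m_+$ is constant. Put $p=\kappa(\rho-1)/16$, write $\psi=p\phi$, and choose $\sigma=pS(\phi)$. Then
\begin{equation}\label{key}
E(\mu)\le p\int_\T\Big(2S(\phi)-a(\phi)|\phi_x-\tau\phi_y|^2\Big)-2p\,\big(m,S(\phi)-\phi\big).
\end{equation}
The last pairing is non-negative, because $m\ge0$ and $S(\phi)\ge\phi$.

\emph{Reduction to one variable.} Let $v\in\Z^2$ with $v/2=w$ in $\T$. On each closed line $s\mapsto P+sv$ the function $\phi$ changes sign under $s\mapsto s+\hf$. Applying lemma~\ref{oneD} and averaging over $P\in\T$ gives
\begin{equation}\label{slice}
\int_\T\big(2S(\phi)-a(\phi)(\partial_v\phi)^2\big)\le J_0 .
\end{equation}
Now $|\phi_x-\tau\phi_y|^2=\phi_x^2-2\tau_1\phi_x\phi_y+|\tau|^2\phi_y^2$. Let $\epsilon$ be the sign of $\tau_1$. Since $2|\tau_1|\le1\le|\tau|^2$, this expression is bounded below by each of the convex combinations
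\begin{align*}
&\tfrac{1-\tau_1}2(\phi_x+\phi_y)^2+\tfrac{1+\tau_1}2(\phi_x-\phi_y)^2,\\
&\big(1-\tfrac{|\tau_1|}2\big)\phi_x^2+\tfrac{|\tau_1|}2(\phi_x-2\epsilon\phi_y)^2,\\
&\big(1-\tfrac{|\tau_1|}2\big)\phi_y^2+\tfrac{|\tau_1|}2(\phi_y-2\epsilon\phi_x)^2 .
\end{align*}
Their directions are allowed in (\ref{slice}) for $w=(\hf,\hf)$, $(\hf,0)$ and $(0,\hf)$ respectively. Hence $E(\mu)\le pJ_0=e_\rho$.

\emph{The strips attain the bound.} Suppose that $\phi=\phi_0(x)$ and that (\ref{square}) is an equality. This is equivalent to
\[
m_-=-\frac{\kappa}{16}\phi_0'',\qquad m_+=1-\frac{\kappa^2}{16}S(\phi_0)''.
\]
By (\ref{phi0}), it says that $m=\rho+1$ for $|x|<\frac{1-\kappa}4=\frac1{2(\rho+1)}$ and $m=0$ elsewhere. So $m$ is an $x$-strip. Conversely, for an $x$-strip (\ref{onemeasure}) and (\ref{square}) are equalities and $S(\phi)=\phi$ on the support of $m$. Therefore $E=pJ(\phi_0)=e_\rho$.

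\emph{Uniqueness.} Let $\tau=i$ and $E(\mu)=e_\rho$. Then $\phi\ne0$, since otherwise the last term of (\ref{key}) would be negative. If $w=(\hf,0)$, equality forces $\phi_y=0$, so $\phi$ is a translate of $\phi_0(x)$.

Let $w=(\hf,\hf)$. Then $\phi$ is a maximizer in lemma~\ref{oneD} on almost every line of slope $\pm1$. The integral of $\phi^2$ over such a line depends continuously on the line, because $\phi\in H^1$. So $\phi$ cannot vanish on some of the parallel lines and be a translate of $\phi_0$ on others. Thus
\[
\phi=\phi_0\big(x-\alpha(x-y)\big)=\phi_0\big(x-\alpha'(x+y)\big)
\]
almost everywhere, for measurable $\alpha,\alpha'$. Let $\Gamma$ be the injective function with $\Gamma(\phi_0(s))=\cos2\pi s$, and put $B=e^{-2\pi i\alpha}$. Then $\Gamma(\phi)=\operatorname{Re}\big(e^{2\pi ix}B(x-y)\big)$ only has Fourier modes $(j,k)$ with $j+k=\pm1$. The second expression for $\phi$ shows that also $j-k=\pm1$. Hence $B(s)=B_0+B_1e^{-2\pi is}$, and $|B|=1$ forces $B_0B_1=0$. So $\phi$ is a translate of $\phi_0(x)$ or of $\phi_0(y)$.

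In both cases $m$ is a strip by the previous step, and all $\mu_a$ are supported in it. Let $v\perp\nu^*$ be an eigenvector of $A$ and put $\delta=\sum_av_a\nu_a^*\mu_a$. Equality in (\ref{onemeasure}) forces $\delta^w=\delta$ or $\delta^w=-\delta$. The strip is disjoint from its translate, so $\delta=0$. Hence $\mu_a=m$ for all $a$. \qed

\section{Stability of the strips}\label{s:stable}

In this section $\tau=it$ and $w\in\{(\hf,\hf),(\hf,0)\}$. Let $\bar\mu$ be the average of $\mu$ over translations in $y$. The value $E(\bar\mu)$ depends neither on $t$ nor on the choice of $w$. Let $\bar e(\nu)$ be its maximum over $\mu$.

\begin{lem}\label{vac}
$\bar e(\nu)\le e(\nu)$.
\end{lem}

\begin{proof}
By (\ref{lower}), (\ref{mono}) and (\ref{upper}) at $\tau=i$, we have $t\,\bar e(\nu)\le t\,e(\nu)+C$ for all $t\ge1$, with $C$ independent of $t$. Let $t\to\infty$.
\end{proof}

\begin{lem}\label{average}
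There is an $\ell>\frac1{\rho+1}$ such that the following holds for all $\nu$ and all $t$ near $1$. If all $\mu_a$ are supported in $\{|x|\le\ell/2\}$, then $E(\mu)\le E(\bar\mu)$.
\end{lem}

\begin{proof}
We expand in the Fourier modes $e^{2\pi iny}$ and show that each $n\ne0$ contributes a non-positive amount. Put $k=2\pi t|n|$ and $\zeta=e^{-k/2}$. The $n$-th coefficient of $G$ is the periodization $G_n$ of $e^{-k|x|}/2k$. So for $|x|\le\hf$
\[
2kG_n(x)=e^{-k|x|}+\frac{2\zeta^2\cosh kx}{1-\zeta^2},\qquad 2kG_n(x+\hf)=\frac{2\zeta\cosh kx}{1-\zeta^2}.
\]
Take $\ell\le\hf$ and diagonalize $A$. It suffices to show that
\begin{equation}\label{Qn}
\iint e^{-k|x-x'|}\,df(x)\,d\bar f(x')+\frac{2\zeta(\zeta+\theta)}{1-\zeta^2}\operatorname{Re}\big(f_+\bar f_-\big)\ge0,\qquad f_\pm=\int e^{\pm kx}df,
\end{equation}
for $|\theta|\le\rho$ and complex measures $f$ on $[-\ell/2,\ell/2]$.

The kernel $e^{-k|x-x'|}$ is positive definite. Apply the Cauchy--Schwarz inequality to $f$ and $\delta_{\ell/2}\pm\delta_{-\ell/2}$, and put $z=e^{-k\ell}$. The first term of (\ref{Qn}) is then at least
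\[
\max_\pm\frac{z|f_+\pm f_-|^2}{2(1+z)}\ge\frac{2z}{1+z}\big|\operatorname{Re}(f_+\bar f_-)\big|.
\]
Since $z=\zeta^{2\ell}$, inequality (\ref{Qn}) holds as soon as
\begin{equation}\label{cond}
(\rho+\zeta)(\zeta^{1-2\ell}+\zeta)+\zeta^2<1 .
\end{equation}
The left side increases with $\zeta$, so only $|n|=1$ matters. By continuity it is enough to check $t=1$ and $\ell=\frac1{\rho+1}$, that is $\zeta=e^{-\pi}$ and $1-2\ell=\kappa$.

For these values the left side of (\ref{cond}) is convex in $\rho\ge1$: its second derivative has the sign of $\pi-(1-\zeta)(1+\frac{\pi}{\rho+1})>0$. A non-negative symmetric integer matrix with $\rho>1$ has a row of square norm at least $2$, so $\sqrt2\le\rho\le3$. At the two endpoints the left side is less than $0.92$ and $0.77$.
\end{proof}

For $w=(\hf,0)$ let $Y_w$ be the set of all tuples $\mu$. For $w=(\hf,\hf)$ let
\[
Y_w=\big\{\mu:\ |\hat\mu_1(1,0)|\ge\tfrac14\ \text{ or }\ |\hat\mu_1(0,1)|\le\tfrac14\big\}.
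\]
An $x$-strip has $|\hat\mu_1(1,0)|>2/\pi$ and $\hat\mu_1(0,1)=0$. So this closed set contains the $x$-strips in its interior, and contains no $y$-strip.

\begin{prop}\label{meta}
For all $(\nu,t)$ sufficiently close to $(\nu^*,1)$ we have $E\le e(\nu)$ on $Y_w$, and $\bar e(\nu)=e(\nu)$.
\end{prop}

\begin{proof}
Take any sequence $(\nu^j,t^j)\to(\nu^*,1)$, and let $\mu^j$ maximize the corresponding functional $E^j$ on $Y_w$. Comparison with an $x$-strip gives $\liminf E^j(\mu^j)\ge e_\rho$. By upper semicontinuity and theorem~\ref{strips}, a subsequence of the $\mu^j$ converges to an $x$-strip $m$, which we may center at $x=0$. In particular $\mu^j$ is eventually an interior point of $Y_w$.

We claim that the supports of the $\mu^j_a$ eventually lie in any given neighborhood of the support of $m$. The argument is the usual one for equilibrium measures \cite{ST}. Put
\[
U^j_a=-\nu^j_a\,G*\mu^j_a-\sum_bA_{ab}\nu^j_b\,G*(\mu^j_b)^w,\qquad l^j_a=\int U^j_a\,d\mu^j_a .
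\]
Vary $\mu^j_a$ to $(1+sf)\mu^j_a$, with $f$ bounded of mean zero. This shows that $U^j_a=l^j_a$ almost everywhere for $\mu_a^j$. As $U^j_a$ is upper semicontinuous, $U^j_a\ge l^j_a$ on the whole support. Semicontinuity also gives $\limsup l^j_a\le\nu_a^*e_\rho$ for each $a$. Since $\sum_a\nu^j_al^j_a=E^j(\mu^j)$, it follows that $l^j_a\to\nu_a^*e_\rho$.

Now let $P^j\in\operatorname{supp}\mu^j_a$ converge to $(x,y)$. By semicontinuity once more, $u(x)\ge e_\rho$, where $u=-G*(m+\rho m^w)$. The function $u$ is even and $C^1$, with $u''=m+\rho m^w-(\rho+1)$. Hence it is constant on the strip, with value $e_\rho$. Between the edge of the strip and $x=\hf$, the derivative $u'$ first decreases from $0$ and then increases back to $0$. So $u<e_\rho$ outside the closed strip, and the claim follows.

Lemma~\ref{average} now gives $E^j(\mu^j)\le\bar e(\nu^j)$ for large $j$ in the subsequence. As the sequence was arbitrary, $E\le\bar e(\nu)$ on $Y_w$ for all $(\nu,t)$ near $(\nu^*,1)$. Lemma~\ref{vac} gives the first assertion.

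Finally take $t=1$ and $w=(\hf,\hf)$. Then $E$ is invariant under $x\leftrightarrow y$, and $Y_w$ together with its mirror image covers all tuples. So $\max E\le\bar e(\nu)$. The vacuum contributes to $Z^w$, so (\ref{upper}) gives $e(\nu)\le\max E$. Hence $\bar e(\nu)=e(\nu)$.
\end{proof}

\section{Counting states}\label{s:count}

\begin{proof}[Proof of theorem~\ref{main}]
Choose $\mathcal U$ and $t_0<1$ such that $e(\nu)>0$ and proposition~\ref{meta} applies for $\nu\in\mathcal U$ and $t_0\le t\le1/t_0$. Split $Z=Z_1+Z_2$, where $Z_1$ consists of the Neveu--Schwarz terms of (\ref{Zdef}) with $o(\lambda)\ge\frac14$. Let $Z_R$ be the Ramond part of $Z_2$. On the imaginary axis all $b_{\Lambda\lambda}$ are non-negative. So there the Neveu--Schwarz terms for a given $\lambda$ are bounded by $|b_\lambda^{(1/2,1/2)}|^2$, and $\hf Z^{(0,1/2)}\le Z_R\le Z^{(0,1/2)}$. If a prime denotes the exchange of $x$ and $y$, then
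\begin{equation}\label{swap}
E_{it,w,\nu}(\mu)=t^{-2}E_{i/t,w',\nu}(\mu').
\end{equation}
Propositions~\ref{var} and \ref{meta} therefore give, for $t_0\le t\le1/t_0$,
\begin{equation}\label{pieces}
\limsup\frac1c\log Z_1(it)\le\frac{\pi t}6,\qquad\limsup\frac1c\log Z_2(it)\le\frac{\pi}{6t}.
\end{equation}

(1) Taking $t=1$ in (\ref{pieces}) and using (\ref{mono}), we obtain $c^{-1}\log Z(it)\to\pi t/6$ for $t\ge1$. Modular invariance gives the case $t\le1$. In particular the second bound in (\ref{pieces}) holds for all $0<t\le1/t_0$.

(2) For any $t$, the number of states in $Z_j$ of dimension at most $xc$ is bounded by $Z_j(it)e^{2\pi tc(x-1/12)}$. Hence
\begin{equation}\label{Leg}
\limsup\frac1c\log n(xc)\le\max\Big\{2\pi t_0x,\ \min_{0<t\le1/t_0}\frac\pi6\Big(t(12x-1)+\frac1t\Big)\Big\}.
\end{equation}
Put
\[
x_0=\frac{1+t_0^2}{12},\qquad\gamma=\frac{4\pi t_0}{1+t_0^2}<2\pi .
\]
The first entry in (\ref{Leg}) is at most $\gamma x$. In the second take $t=1/t_0$. This gives an affine function of $x$ which is negative at $0$ and equals $\gamma x_0$ at $x_0$. So it is at most $\gamma x$ on $[0,x_0]$.

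(3) Let $x>x_0$ and $s=\sqrt{12x-1}>t_0$. The minimum in (\ref{Leg}) is attained at $t=1/s$ and equals $\pi s/3$. If $s\le1$, it exceeds $2\pi t_0x=\frac\pi6t_0(1+s^2)$. If $s>1$, we instead apply the same estimate to all of $Z$ at $t=1/s$ and use (1). This proves the upper bound in (\ref{Cardy}).

For the lower bound, (\ref{lower}), (\ref{swap}) and $\bar e(\nu)=e(\nu)$ give $\liminf c^{-1}\log Z_R(it)\ge\pi/6t$. Since $Z_R\le Z_2$,
\[
\lim\frac1c\log Z_R(it)=\frac{\pi}{6t}\qquad(0<t<1/t_0).
\]
This limit is differentiable in $t$. By Chernoff's bound, $\Delta/c$ therefore concentrates at $(1+t^{-2})/12$ in the Gibbs ensemble of the Ramond sector. Let $t_0<s'<s$ and take $t=1/s'$. Then half of $Z_R(it)$ comes from states with $12\Delta/c=1+s'^2+o(1)$, so there are at least $e^{c\pi s'/3-o(c)}$ of them. Letting $s'\to s$ proves (\ref{Cardy}).

(4) By modular invariance we may take $\tau$ in the standard fundamental domain, where $\tau_2$ is maximal in its orbit. By proposition~\ref{var} and theorem~\ref{strips}, $\limsup N^{-2}\log Z^w\le2\pi\tau_2e_\rho$ for all four $w$. For $w=(\hf,\hf)$ this value is the limit. All $Z^w$ are non-negative, so the claim follows from (\ref{erho}).
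\end{proof}

\section{Examples}\label{s:ex}

\subsection{Admissible matrices}
Let all off-diagonal entries of $A$ equal $1$, and let its diagonal entries lie in $\{0,1,2\}$. Then $A$ is the all-ones matrix plus a matrix of norm at most $1$. So all its eigenvalues except the largest lie in $[-1,1]$, and it is admissible whenever $1<\rho\le3$. The matrix $(3)$ is also admissible. The table shows some cases.

\begin{center}
\begin{tabular}{llll}
\toprule
graph & $\rho$ & $\nu^*$ proportional to & theory\\ \midrule
one vertex, $A=(2)$ & $2$ & $1$ & $SO(2N^2-2)_1/SU(N)_{2N}$ \cite{GHKSS,IKS}\\
one vertex, $A=(3)$ & $3$ & $1$ & $SO(3N^2-3)_1/SU(N)_{3N}$\\
an edge with one loop & $\frac{1+\sqrt5}2$ & $(\rho,1)$ & one adjoint, one bifundamental\\
triangle & $2$ & $(1,1,1)$ & Kazama--Suzuki\\
tetrahedron & $3$ & $(1,1,1,1)$ & six bifundamentals\\
\bottomrule
\end{tabular}
\end{center}

For the triangle with ranks $(m,n,k)$, first take the coset of the $k(m+n)$ fermions at the third vertex by $SU(k)_{m+n}$. By level-rank duality this leaves $U(m+n)_k$, and one arrives at (\ref{KSmodel}). See \cite{KS,NS} for the resulting symmetry in $k,m,n$.

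\subsection{Many adjoint fermions}
For large $\rho$ a disc does better than a strip.

\begin{proof}[Proof of theorem~\ref{fail}]
Let $\tau=i$ and $w=(\hf,\hf)$. Let $\mu$ be uniform on a disc of radius $b$, where $\pi b^2=1/(n_f+1)$. We use (\ref{Kron}) with $\theta_1'(0)=2\pi\eta^3$ and $\theta_3(0)=\sqrt2\,\eta$ at $\tau=i$. For $|P|\le2b$ it gives
\[
G(P)=-\frac{\log(2\pi\eta(i)^2|P|)}{2\pi}+\frac{|P|^2}4+h_1(P),\qquad G(P+w)=-\frac{\log2}{4\pi}+\frac{|P|^2}4+h_2(P),
\]
with $h_1,h_2$ harmonic and zero at the origin. Let $P$ be the difference of two independent points of the disc. Then $h_1(P)$ and $h_2(P)$ have mean $0$, $|P|^2$ has mean $b^2$, and $\log|P|$ has mean $\log b-\frac14$. Using $2\pi\eta(i)^2=\Gamma(\frac14)^2/2\sqrt\pi$ we obtain
\[
4\pi E(\mu)=n_f\log2-\log(n_f+1)+\log\frac{\Gamma(1/4)^4}{4\pi^2}-\frac32 .
\]
The last two terms add up to $-0.023664\ldots$. This has to be compared with $4\pi e_{n_f}=\frac\pi6\,\frac{n_f(n_f-1)}{n_f+1}$.

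For $n_f=7$ the two values are $2.74892\ldots$ and $2.74889\ldots$. When $n_f\ge7$ increases by one, the first grows by at least $\log\frac{16}9>\frac\pi6$ and the second by less than $\frac\pi6$. So $E(\mu)>e_{n_f}$ for all $n_f\ge7$, and (\ref{lower}) gives $\liminf c^{-1}\log Z(i)>\pi/6$.
\end{proof}

\appendix

\section{Proof of lemma~\ref{oneD}}\label{app}

Let $M=\max|\phi|$. As in the method of Modica and Mortola \cite{MM}, we use
\begin{equation}\label{AMGM}
a(\phi)\phi'^2+2S(M)-2S(\phi)\ge2\sqrt{2a(\phi)(S(M)-S(\phi))}\;|\phi'| .
\end{equation}
By antiperiodicity $\phi$ runs from $M$ to $-M$ and back. Therefore
\begin{equation}\label{jM}
J(\phi)\le j(M):=2S(M)-8\int_0^M\sqrt{2a(z)(S(M)-S(z))}\,dz .
\end{equation}

\emph{The case $M\ge1$.} Write $M=1+s^2$ with $s\ge0$, and put $s_0=(\rho-1)^{-1/2}\ge1/\sqrt2$. Then $1/\kappa=1+2s_0^2$. With $P=2s^2+1-z^2$ and $P_0=2s_0^2+1-z^2$ we have
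\[
\frac{j(M)}{2\kappa}=(1+s^2)(1+2s_0^2)-\frac43s_0s^3-\int_0^1\sqrt{PP_0}\,dz .
\]
Insert $2\sqrt{PP_0}=P+P_0-(P-P_0)^2/(\sqrt P+\sqrt{P_0})^2$, and put $u=s+s_0$. Since $J_0=\frac23(1+s_0^2)$, the result is
\begin{equation}\label{deficit}
J_0-j(M)=\frac{4\kappa}3(s-s_0)^2\Big[s_0(2u-s_0)-3u^2\int_0^1\frac{dz}{(\sqrt P+\sqrt{P_0})^2}\Big].
\end{equation}
We show that the bracket is positive. Its first term is at least $\sqrt2\,u-\hf$, because $1/\sqrt2\le s_0\le u$. By Minkowski's inequality $(\sqrt P+\sqrt{P_0})^2\ge2u^2+4(1-z^2)$. So the subtracted term is at most
\[
g(u)=\int_0^1\frac{3u^2\,dz}{2u^2+4(1-z^2)} .
\]
We have $g(1/\sqrt2)=\frac{3}{4\sqrt5}\log(2+\sqrt5)=0.484\ldots<\hf$. For $u\ge1/\sqrt2$,
\[
g'(u)=\int_0^1\frac{24u(1-z^2)\,dz}{(2u^2+4(1-z^2))^2}\le\frac3{4u}<\sqrt2 .
\]
Hence $g(u)<\sqrt2\,u-\hf$. It follows that $j(M)\le J_0$, with equality only for $M=M_0:=1+s_0^2=\frac{1+\kappa}{2\kappa}$.

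\emph{The case $M\le1$.} Here
\[
j(M)=1+M^2-2\sqrt\kappa\,M^2\int_0^1\sqrt{(1-\kappa M^2z^2)(1-z^2)}\,dz\le(1-M^2)+M^2j(1).
\]
We have just seen that $j(1)<J_0$. Also $1\le J_0$, with equality only for $\rho=3$. So $j(M)<J_0$ unless $M=0$ and $\rho=3$, in which case $J(0)=1=J_0$.

\emph{Equality.} Let $J(\phi)=J_0$ and $\phi\ne0$. Then $M=M_0$, the function $\phi$ is monotone on both arcs between a maximum and a minimum, and (\ref{AMGM}) is an equality almost everywhere. The last condition says
\[
|\phi'|=\frac4\kappa\quad\text{for }|\phi|\le1,\qquad\phi'^2=\frac{32(M_0-|\phi|)}{\kappa(1-\kappa)}\quad\text{for }|\phi|\ge1 .
\]
At this speed the passage from $0$ to $M_0$ takes time $\frac\kappa4+\frac{1-\kappa}4=\frac14$. So $\phi$ cannot rest at $\pm M_0$, and it is a translate of (\ref{phi0}). Conversely, $\phi_0$ gives equality at every step. \qed

\end{document}
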